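\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fix}{{\rm Fix}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\vfi}{\varphi}

\begin{document}

\title{Horseshoes and common fixed points\\ for commuting interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two commuting continuous maps of a compact interval may have no common fixed
point, as Boyce and Huneke showed. We determine how complicated such maps have
to be. We prove that a commuting family without a common fixed point contains at
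least two maps with a horseshoe. As a consequence, an interval map shares a
fixed point with every continuous map commuting with it if it has no periodic
point of period $3$, or if its topological entropy is less than $\log 2$, or if
it is $2$-Lipschitz. We show that these bounds are optimal.
\end{abstract}

\section{Introduction}

The subject of this article is the common fixed point problem for
\emph{interval maps}, by which we mean continuous self-maps of a non degenerate
compact interval $I$. We begin with some conventions. A subinterval of $I$ is non
empty but may be a single point, and $\langle x,y\rangle$ is the closed interval
with endpoints $x,y$. A set $A$ is \emph{invariant} for $f$ if $f(A)\subset A$,
and it is invariant for a family of maps if it is invariant for each of them.
Neighbourhoods are relative to the domain of the map. We write $\Fix(f)$ for the
set of fixed points of $f$ and $h_{top}(f)$ for its topological entropy.

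\begin{definition}
An interval map $f$ has a \emph{horseshoe} if $f(J)\cap f(K)\supset J\cup K$ for
two non degenerate closed subintervals $J,K$ whose interiors are disjoint.
\end{definition}

In the 1950s Dyer, Shields and Dubins asked whether two commuting interval maps
must have a common fixed point, and Isbell \cite{Isb} raised the question for
commuting families of maps of a tree (see \cite{McD} for the history). Boyce
\cite{Boy} and Huneke \cite{Hun} found counterexamples. This leaves the problem of
deciding which conditions do force a common fixed point; it is posed in this form
by Anu\v{s}i\'c and Mouron \cite{AM}.

The answer is positive if one of the two maps is piecewise monotone with all its
branches onto (Folkman \cite{Fol} and Joichi \cite{Joi}, after Cohen \cite{Coh}),
and for strongly commuting piecewise monotone maps \cite{AM}. Other results ask
that the dynamics be simple. The following one extends work of Chu and Moyer
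\cite{CM} and Mitchell \cite{Mit}.

\begin{theorem}[Cano \cite{Can}]\label{theo:Cano}
Let $\Gamma$ be a commuting family of interval maps. Suppose that each map in
$\Gamma$, with at most one exception, either has a connected set of fixed points
or has no periodic point other than its fixed points. Then $\Gamma$ has a common
fixed point.
\end{theorem}

Jungck \cite{Jun} showed that the condition on periodic points is also necessary
if commutativity is weakened to what he calls non trivial compatibility. C\'anovas
and Linero \cite{CL} gave conditions under which the composition of two commuting
maps has positive entropy. In terms of Lipschitz constants one has the next
result.

\begin{theorem}[DeMarr \cite{DeM}]\label{theo:DeMarr}
Let $f,g$ be commuting interval maps, with $f$ $\alpha$-Lipschitz and $g$
$\beta$-Lipschitz. If $\alpha>1$ and $\beta<\frac{\alpha+1}{\alpha-1}$ then $f$
and $g$ have a common fixed point.
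\end{theorem}

In the opposite direction, Huneke gave a counterexample with Lipschitz constant
$3+\sqrt6$. So there are three natural scales on which to look for the point where
the common fixed point property breaks down: the set of periods, the entropy and
the Lipschitz constant. To our knowledge this point was not known on any of them.

\medskip
We locate it on all three, for conditions bearing on one of the maps.
Theorem~\ref{theo:structure} states that a commuting family, of any cardinality,
has a common fixed point if at most one of its members has a horseshoe. It
contains Theorem~\ref{theo:Cano}, and it covers all families of maps of zero
entropy. We deduce in Corollary~\ref{cor:bounds} that if $f,g$ commute and have no
common fixed point, then each of them has a periodic point of period $3$, has
entropy at least $\log2$, and is not $2$-Lipschitz. Thus, for commuting maps, the
relevant period is $3$ rather than $2$.

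Example~\ref{ex:sharp} shows that these bounds cannot be improved. It gives
commuting maps without a common fixed point, both of entropy exactly $\log 2$, and
one of them $\alpha$-Lipschitz for any prescribed $\alpha>2$. If the same
Lipschitz constant is required for both maps, the example lowers Huneke's value
$3+\sqrt6=5.44\ldots$ to $3.38\ldots$ We do not obtain the best constant in this
symmetric problem.

\medskip
Our method comes from Ruette's work on dense chaos \cite{Rue}. She distinguishes
two cases according to whether or not the map has arbitrarily small invariant
intervals. She exploits the fact that these intervals must meet one another, and
she obtains horseshoes from the way the orbits of a map without horseshoe are
ordered. We apply the same two ingredients to the invariant intervals around the
fixed points of one map of the family. If every fixed point lies inside a proper
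invariant interval, the intersection properties of intervals allow us to collapse
these intervals, and the map becomes the identity. If not, commutativity gives two
fixed points around which there is no proper invariant interval, and the ordering
of orbits yields a horseshoe.

\medskip
The two ingredients are established in Section~\ref{sec:preliminary}. The main
results and the example are in Section~\ref{sec:structure}.

\section{Preliminary results}\label{sec:preliminary}

The first lemma is a special case of a result of Li, Misiurewicz, Pianigiani and
Yorke (see \cite[Lemma~3.2]{Rue}). We include the short proof.

\begin{lemma}\label{lem:order}
Let $f$ be an interval map with no horseshoe and $z\in\Fix(f)$.
\begin{enumerate}
\item[(i)] If $x>z$ and $f(x)\geq x$ then $f^n(x)>z$ for all $n\geq0$. If $x<z$
and $f(x)\leq x$ then $f^n(x)<z$ for all $n\geq 0$.
\item[(ii)] If the orbit of $x$ contains $z$, then $f(y)<y$ for every point $y>z$
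of this orbit, and $f(y)>y$ for every point $y<z$ of this orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (ii) follows from (i), and the two statements in (i) are symmetric. Let
$x>z$. We may assume that $f(x)>x$ and that $z$ is the largest fixed point below
$x$, so that $f(y)>y$ on $(z,x]$. Suppose that $f^n(x)\leq z$ for some $n$. Then
there is a smallest point $c>z$ with $f(c)=z$, and $c>x$. The interval $(z,c)$ is
not invariant because it contains $x$, and $f>z$ on it. Hence $f(d)\geq c$ for some
$d\in(z,c)$, and $[z,d],[d,c]$ form a horseshoe, a contradiction.
\end{proof}

An interval map $f'\colon I'\to I'$ is a \emph{monotone factor} of $f\colon I\to I$
if $\pi\circ f=f'\circ\pi$ for some continuous non decreasing onto map
$\pi\colon I\to I'$.

\begin{lemma}\label{lem:factor}
If a monotone factor $f'$ of $f$ has a horseshoe then $f$ has a horseshoe.
\end{lemma}

\begin{proof}
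Let $J,K$ be a horseshoe for $f'$ and let $[s,t]$ be the convex hull of $J\cup K$.
Choose $j_1,j_2\in J$ and $k_1,k_2\in K$ with $f'(j_1)=f'(k_1)=s$ and
$f'(j_2)=f'(k_2)=t$. Let $H=[\max\pi^{-1}(s),\min\pi^{-1}(t)]$. For each
$y\in[s,t]$ choose $\tilde y\in H$ with $\pi(\tilde y)=y$; the map
$y\mapsto\tilde y$ is increasing. The intervals
$\langle\tilde\jmath_1,\tilde\jmath_2\rangle$ and
$\langle\tilde k_1,\tilde k_2\rangle$ are non degenerate, lie in $H$ and have
disjoint interiors. The image by $f$ of each of them meets both $\pi^{-1}(s)$ and
$\pi^{-1}(t)$, so it contains $H$.
\end{proof}

\begin{definition}
Let $f\colon I\to I$ be an interval map and $p\in\Fix(f)$. We denote by $E(p)$ the
intersection of all closed $f$-invariant intervals that are neighbourhoods of $p$.
It is a closed interval containing $p$. We call $p$ a \emph{source} of $f$ if
$E(p)=I$.
\end{definition}

\begin{lemma}\label{lem:E}
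Let $f$ be an interval map.
\begin{enumerate}
\item[(i)] If the interval map $g$ commutes with $f$ and $p\in\Fix(f)$, then
$g(p)\in\Fix(f)$ and $g(E(p))\subset E(g(p))$.
\item[(ii)] If $p_n\in\Fix(f)$, $x_n\in E(p_n)$, $p_n\to p$ and $x_n\to x$, then
$x\in E(p)$.
\item[(iii)] If $p<q$ are fixed points and $(p,q)$ contains no fixed point, then
$[p,q]$ is included in $E(p)$ or in $E(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $g(p)$ is fixed. Let $K$ be a closed $f$-invariant interval which is a
neighbourhood of $g(p)$. The connected component of $g^{-1}(K)$ containing $p$ is
a closed $f$-invariant interval and a neighbourhood of $p$. Hence it contains
$E(p)$, that is, $g(E(p))\subset K$.

(ii) A neighbourhood of $p$ is a neighbourhood of $p_n$ for all large $n$.

(iii) By symmetry, assume that $f(x)>x$ on $(p,q)$. If $K$ is a closed invariant
interval and a neighbourhood of $p$, then $\max K>p$ and $\max K\notin(p,q)$. So
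$K\supset[p,q]$.
\end{proof}

\begin{proposition}\label{prop:sources}
An interval map with two distinct sources has a horseshoe.
\end{proposition}

\begin{proof}
Let $p<q$ be sources of $f\colon[0,1]\to[0,1]$, and suppose that $f$ has no
horseshoe. If an interval $V$ is a neighbourhood of $p$ or of $q$, then
$\bigcup_{n\geq0}f^n(V)$ is an invariant interval, and its closure is $[0,1]$.
Since $V$ can be arbitrarily small, $f$ is onto. Moreover
\begin{equation}\label{eq:dense}
\text{every $y\in(0,1)$ lies on orbits starting arbitrarily close to $p$ and
arbitrarily close to $q$.}
\end{equation}

\medskip\noindent
\emph{Case 1. There is a fixed point $r\in(p,q)$.}

Let $y\in(p,q)$ be a point whose orbit contains $r$, and let
$0<\eps<\min(r-p,q-r)$. We claim that $y$ lies on the orbit of a point of
$(p,p+\eps)$, and on the orbit of a point of $(q-\eps,q)$. The two statements are
symmetric, and we prove the first. Choose $\eta\in(0,\eps)$ such that
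$f(x)<p+\eps$ whenever $|x-p|<\eta$. By \eqref{eq:dense} there is $x$ with
$|x-p|<\eta$ whose orbit contains $y$, and $x\neq p$. If $x>p$ we are done. If
$x<p$ then, by Lemma~\ref{lem:order}(ii) with $z=r$, the orbit of $x$ increases as
long as it stays below $p$. It reaches $y>p$ and never hits $p$. So its first
point above $p$ lies in $(p,p+\eps)$, and $y$ is on the orbit of that point. This
proves the claim.

The claim, applied to $r$, gives $y\in(q-\eps,q)$ whose orbit contains $r$. Applied
to $y$, it gives $x\in(p,r)$ and $n\geq1$ with $f^n(x)=y$. One has $f(x)>x$ by
Lemma~\ref{lem:order}(ii), hence the orbit of $x$ stays above $p$ by
Lemma~\ref{lem:order}(i). Let $j<n$ be the last index with $f^j(x)<r$. The points
$f^{j+1}(x),\ldots,f^n(x)$ are greater than $r$, so they decrease by
Lemma~\ref{lem:order}(ii). Thus $f^j(x)\in(p,r)$ and $f^{j+1}(x)\geq y>q-\eps$.
Letting $\eps\to0$ we get $\max f([p,r])\geq q$. Symmetrically,
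$\min f([r,q])\leq p$. Since $p$ and $q$ are fixed, $[p,r]$ and $[r,q]$ form a
horseshoe, a contradiction.

\medskip\noindent
\emph{Case 2. There is no fixed point in $(p,q)$.}

By symmetry we assume that $f(x)>x$ on $(p,q)$. Since $f((p,q))\supset(p,q)$, the
set $U=\bigcup_{n\geq0}f^n((p,q))$ is an invariant interval, and $U\subset(p,1]$
by Lemma~\ref{lem:order}(i). Write $\overline U=[p,c]$, with $c\geq q$.

Suppose that $c=q$. Fix $t\in(p,q)$; the interval $[t,q]$ is invariant. Choose
$\eta>0$ such that $f(x)\geq t$ whenever $q\leq x\leq q+\eta$. If
$q<x\leq q+\eta$, then either $f(x)\in[t,x)$, or the orbit of $x$ stays above $q$
by Lemma~\ref{lem:order}(i). So no orbit starting in $[t,q+\eta]$ goes below $t$,
which contradicts \eqref{eq:dense}.

Therefore $c>q$ and $\overline U$ is an invariant neighbourhood of the source $q$.
It follows that $p=0$, $c=1$ and $(0,1)\subset U\subset(0,1]$. In particular $f>0$
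on $(0,1)$. If $f(1)>0$ then, for small $\delta>0$, the interval $[\delta,1]$ is
an invariant neighbourhood of $q$, which is impossible. So $f(1)=0$, whence
$1\notin U$ and $f((0,1))\subset(0,1)$. As $f(0)=f(1)=0$, the map $f$ is not onto,
again a contradiction.
\end{proof}

We now turn to families of maps.

\begin{definition}
Let $\Gamma$ be a finite commuting family of interval maps on $I$. We say that
$\Gamma$ is \emph{irreducible} if $I$ is its only closed invariant subinterval. A
set $\CW$ of closed subintervals of $I$ is \emph{stable} if
\begin{itemize}
\item $\CW$ is closed for the Hausdorff distance,
\item $\CW$ contains all the singletons, and all the closed subintervals of its
members,
\item $\gamma(W)\in\CW$ for all $W\in\CW$ and $\gamma\in\Gamma$.
\end{itemize}
\end{definition}

An irreducible family has no common fixed point. All its members are onto, because
$\gamma(I)$ is invariant for $\Gamma$ if $\gamma\in\Gamma$.

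Given a stable set $\CW$, let $d(x,y)$ be the least $n\geq0$ for which there are
points $x=x_0,x_1,\ldots,x_n=y$ with $\langle x_i,x_{i+1}\rangle\in\CW$ for all
$i<n$, and let $d(x,y)=\infty$ if there is no such $n$. The balls
$B(x,r)=\{y\mid d(x,y)\leq r\}$ are intervals, and they are closed because $\CW$ is
closed. The sets $\{y\mid d(x,y)<\infty\}$ form a partition of $I$ into intervals,
which we call the \emph{classes} of $\CW$. Since
$\langle\gamma(x),\gamma(y)\rangle\subset\gamma(\langle x,y\rangle)$, one has
\begin{equation}\label{eq:nonexp}
d(\gamma(x),\gamma(y))\leq d(x,y)\quad\text{for all }\gamma\in\Gamma .
\end{equation}
So every $\gamma\in\Gamma$ maps each class into a class. The next proof uses
centres of balls, in the manner of Brodski\u{\i} and Milman \cite{BM}.

\begin{lemma}\label{lem:long-class}
Let $\Gamma$ be an irreducible family on $I=[0,1]$. There exists $\delta>0$ such
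that, for every stable set $\CW$ with $I\notin\CW$, all the classes of $\CW$ have
length at most $1-\delta$.
\end{lemma}

\begin{proof}
As $\Gamma$ is finite and its members are onto, we can choose $\delta\in(0,1/2)$
such that $1/2\in\gamma([\delta,1-\delta])$ for all $\gamma\in\Gamma$. Let $\CW$ be
a stable set having a class $U$ of length greater than $1-\delta$. We must show
that $I\in\CW$. One has $U\supset[\delta,1-\delta]$, so $\gamma(U)$ meets $U$, and
hence $\gamma(U)\subset U$ for all $\gamma\in\Gamma$. By irreducibility,
$U\supset(0,1)$.

Suppose that $U\neq I$. Each $\gamma\in\Gamma$ is onto and maps $U$ into $U$, so it
permutes the finite set $I\setminus U$. Since there is no common fixed point,
$U=(0,1)$ and some $\gamma_0\in\Gamma$ exchanges $0$ and $1$. Then $\Fix(\gamma_0)$
is a non empty compact subset of $U$ which is invariant for $\Gamma$. Let $K$ be a
minimal non empty compact invariant subset of $\Fix(\gamma_0)$. By commutativity
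and minimality, $\gamma(K)=K$ for all $\gamma\in\Gamma$. Put
$$
r=d(\min K,\max K)<\infty\quad\text{and}\quad C=\bigcap_{x\in K}B(x,r).
$$
The set $C$ is a closed interval, it contains $\min K$, and it is included in $U$.
It is invariant because of \eqref{eq:nonexp} and $\gamma(K)=K$. This contradicts
irreducibility.

Thus $U=I$ and $D=d(0,1)$ is finite. Suppose that $D\geq2$, and let
$$
C=B(0,D-1)\cap B(1,D-1)=\{y\in I\mid B(y,D-1)=I\}.
$$
This is a non empty closed interval that does not contain $0$. It is invariant by
\eqref{eq:nonexp}, because the maps in $\Gamma$ are onto. This is again
impossible. Hence $D=1$, which means that $I\in\CW$.
\end{proof}

\begin{proposition}\label{prop:collapse}
Let $\Gamma$ be an irreducible family on $I=[0,1]$ and let $\CW$ be a stable set
with $I\notin\CW$. There is a continuous non decreasing onto map
$\pi\colon I\to[0,1]$, constant on every member of $\CW$, such that for each
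$\gamma\in\Gamma$ one has $\pi\circ\gamma=\gamma'\circ\pi$ for some interval map
$\gamma'$. The maps $\gamma'$ form an irreducible commuting family.
\end{proposition}

\begin{proof}
Consider the stable sets that contain $\CW$ and of which $I$ is not a member. By
Lemma~\ref{lem:long-class}, their members have length at most $1-\delta$. So the
closure of the union of a chain of such sets is again such a set, and Zorn's Lemma
gives a maximal one, $\CW^*$.

Let $\CW^{**}$ be the closure of the set of closed intervals included in a class of
$\CW^*$. It is stable and contains $\CW^*$. Its members have length at most
$1-\delta$, by Lemma~\ref{lem:long-class} applied to $\CW^*$. Hence
$\CW^{**}=\CW^*$. Consequently $x$ and $y$ are in the same class of $\CW^*$ if and
only if $\langle x,y\rangle\in\CW^*$. This equivalence relation is closed, its
classes are intervals, and there is more than one class. So the quotient space can
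be identified with $[0,1]$ in such a way that the projection $\pi$ is non
decreasing. Each $\gamma\in\Gamma$ maps classes into classes, so it induces a
continuous map $\gamma'$, and these maps commute. The preimage by $\pi$ of a closed
interval invariant for all the $\gamma'$ is a closed interval invariant for
$\Gamma$. This gives irreducibility.
\end{proof}

\section{Structure of commuting families with no common fixed point}
\label{sec:structure}

\begin{theorem}\label{theo:structure}
Let $\Gamma$ be a commuting family of interval maps on $I$. If $\Gamma$ has no
common fixed point, then at least two maps in $\Gamma$ have a horseshoe.
\end{theorem}

The proof rests on the following dichotomy.

\begin{lemma}\label{lem:dichotomy}
Let $\Gamma$ be an irreducible family on $I=[0,1]$ and $f\in\Gamma$. Then either
$f$ has at least two sources, or there is an irreducible family
$\{\gamma'\mid\gamma\in\Gamma\}$ such that each $\gamma'$ is a monotone factor of
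$\gamma$ and $f'$ is the identity.
\end{lemma}

\begin{proof}
The maps in $\Gamma$ are onto, so they send sources of $f$ to sources of $f$ by
Lemma~\ref{lem:E}(i). A unique source would be a common fixed point. We may thus
assume that $f$ has no source.

Let $\CW$ consist of the singletons and of the closed subintervals of the sets
$E(p)$, $p\in\Fix(f)$. It is stable by Lemma~\ref{lem:E}(i) and (ii), and
$I\notin\CW$. Let $\pi$ and the maps $\gamma'$ be given by
Proposition~\ref{prop:collapse}. By Lemma~\ref{lem:E}(iii), $\pi$ is constant
between any two consecutive fixed points of $f$. Therefore $\pi(\Fix(f))$ is a
closed interval. It is invariant for all the $\gamma'$, so it is equal to $[0,1]$.
Since $f'$ fixes every point of $\pi(\Fix(f))$, it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:structure}]
The sets $\Fix(\gamma)$ are compact, so it is enough to treat finite families. We
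prove by induction on $n$ that commuting interval maps $f_1,\ldots,f_n$ have a
common fixed point if $f_1,\ldots,f_{n-1}$ have no horseshoe. This is clear for
$n=1$.

Let $n\geq2$. By compactness there is a minimal closed interval $L$ invariant for
$f_1,\ldots,f_n$. If $L$ is a point, we are done. Otherwise the restrictions to
$L$ form an irreducible family. The map $f_1|_L$ has no horseshoe, so it has at
most one source by Proposition~\ref{prop:sources}. Lemma~\ref{lem:dichotomy} gives
an irreducible family of monotone factors $f_1',\ldots,f_n'$ in which $f_1'$ is the
identity. By Lemma~\ref{lem:factor}, the maps $f_2',\ldots,f_{n-1}'$ have no
horseshoe. By the induction hypothesis $f_2',\ldots,f_n'$ have a common fixed
point, and $f_1'$ fixes it too. This contradicts irreducibility.
\end{proof}

We recall two classical consequences of a horseshoe (see \cite{BC} or
\cite[Theorem~3.4]{Rue}).

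\begin{theorem}\label{theo:horseshoe}
An interval map with a horseshoe has a periodic point of period $3$, and its
topological entropy is at least $\log 2$.
\end{theorem}

A horseshoe also forces the Lipschitz constant to be at least $2$. Two more lemmas
are needed to exclude equality. Let $T(x)=1-|2x-1|$ be the tent map on $[0,1]$.

\begin{lemma}\label{lem:2-Lip}
A $2$-Lipschitz interval map $f\colon L\to L$ with two distinct sources is
conjugate to $T$.
\end{lemma}

\begin{proof}
Call a non degenerate closed interval $H$ a \emph{tent} of a map $u$ if $u$ sends
each half of $H$ affinely onto $H$. Then $u|_H$ is conjugate to $T$, and $u$ sends
both endpoints of $H$ to the same endpoint $z_H$. Distinct tents have disjoint
interiors, because $T$ has no proper non degenerate closed invariant subinterval.
If $u$ is $2$-Lipschitz and $J,K$ is a horseshoe with convex hull $H$, then $u(J)$
and $u(K)$ contain $H$. So $J$ and $K$ are the two halves of $H$, and $H$ is a
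tent of $u$.

Suppose that $L$ is not a tent of $f$. Define $u=z_H$ on each tent $H$ of $f$, and
$u=f$ elsewhere. The map $u$ is $2$-Lipschitz. A tent of $u$ cannot meet the
interior of a tent of $f$, where $u$ is constant. So it would itself be a tent of
$f$, which is absurd. Hence $u$ has no horseshoe.

Let $L_0$ be the closed interval obtained from $L$ by removing the relative
interiors of the tents of $f$ that contain an endpoint of $L$, if there are any.
Let $L_1$ be the smallest closed $u$-invariant interval containing $L_0$. Let $p$
be a source of $f$. No tent of $f$ is a neighbourhood of $p$, so $p\in L_0$ and
$u(p)=p$.

Let $K\subset L_1$ be a closed $u$-invariant interval which is a neighbourhood of
$p$ in $L_1$. The union $K'$ of $K$ and of the tents of $f$ that meet $K$ is a
closed $f$-invariant interval. It is a neighbourhood of $p$ in $L$: if $p$ is an
endpoint of $L_1$ but not of $L$, then the missing side of $p$ is covered by one of
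the removed tents. Thus $K'=L$, so each endpoint of $L$ lies in $K$ or in a tent
meeting $K$. This gives $K\supset L_0$, and therefore $K=L_1$. We have shown that
every source of $f$ is a source of $u|_{L_1}$, which contradicts
Proposition~\ref{prop:sources}.
\end{proof}

The second lemma is close to the theorem of Folkman and Joichi quoted in the
introduction. We give a direct proof.

\begin{lemma}\label{lem:tent}
If $g\colon[0,1]\to[0,1]$ is continuous, onto and commutes with $T$, then
$g(0)=0$.
\end{lemma}

\begin{proof}
For a continuous onto map $u\colon[0,1]\to[0,1]$, let $N(u)$ be the largest $n$ for
which there are points $x_0<\cdots<x_n$ where $u$ takes the values $0$ and $1$
alternately. It is finite by uniform continuity, and $N(g\circ T)=2N(g)$.

Suppose that $g(0)\neq0$. Then $g(0)=2/3$, the other fixed point of $T$. Let $c>0$
be the first point with $g(c)\in\{0,1\}$. Since $T(g(c/2))=g(c)$ and
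$g(c/2)\notin\{0,1\}$, we get $g(c/2)=1/2$. Let $x_0<\cdots<x_n$ realise
$n=N(g)$. The map $T\circ g$ vanishes at each $x_i$. It takes the value $1$ between
any two of these points, and also at $c/2<x_0$. So $N(T\circ g)\geq2N(g)+1$, which
contradicts $T\circ g=g\circ T$.
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $f,g$ be commuting interval maps with no common fixed point. Then each of the
maps $f$, $g$ and $f\circ g$ has a horseshoe, has a periodic point of period $3$,
has topological entropy at least $\log2$, and is not $2$-Lipschitz.
\end{corollary}

\begin{proof}
The maps $f\circ g$ and $f$ also commute and have no common fixed point, so it is
enough to consider $f$. The first three assertions follow from Theorems
\ref{theo:structure} and \ref{theo:horseshoe}.

Let $L$ be a minimal closed interval invariant for $f$ and $g$. It is non
degenerate, and $f|_L,g|_L$ form an irreducible family. The second alternative of
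Lemma~\ref{lem:dichotomy} cannot hold, since $f'$ would fix a fixed point of $g'$.
So $f|_L$ has two sources. If $f$ were $2$-Lipschitz, then $f|_L$ would be
conjugate to $T$ by Lemma~\ref{lem:2-Lip}. As $g|_L$ is onto,
Lemma~\ref{lem:tent} would give a common fixed point.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\alpha,\beta>2$ satisfy
\begin{equation}\label{eq:ab}
\alpha^2\beta^2-1\leq2\alpha\beta(\alpha-1)(\beta-1).
\end{equation}
We construct commuting maps $f,g$ of $I=[0,1]$ with no common fixed point, such
that $f$ is $\alpha$-Lipschitz, $g$ is $\beta$-Lipschitz and
$h_{top}(f)=h_{top}(g)=\log2$. As in Huneke's explicit example \cite{Hun}, each map
is piecewise affine near one end of $I$ and is determined by the commutation
relation near the other end.

Put $a=\frac1{\alpha-1}$, $a'=\frac1{\beta-1}$ and $b=1-a'$. Since
$1+a+a'=\frac{\alpha\beta-1}{(\alpha-1)(\beta-1)}$, condition \eqref{eq:ab} is
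equivalent to
\begin{equation}\label{eq:ab2}
1+a+a'\leq\alpha\beta(b-a).
\end{equation}
In particular $a<b$. Let $A=[0,a]$, $M=[a,b]$ and $B=[b,1]$.

\medskip\noindent\emph{The affine parts.} Define
$$
f(x)=|\alpha x-a|\ \text{ for }x\in A,\qquad
g(x)=1-|\beta(1-x)-a'|\ \text{ for }x\in B .
$$
One has $f(0)=a$, $f(a/\alpha)=0$, $f(a)=1$, and $g(b)=0$, $g(m)=1$, $g(1)=b$, where
$m=1-a'/\beta$. The inverse branches of $f|_A$ and $g|_B$ are respectively
$$
\vfi_\pm(y)=\frac{a\pm y}{\alpha}\quad\text{and}\quad
\psi_\pm(y)=1-\frac{a'\pm(1-y)}{\beta},
$$
with $\vfi_+\colon I\to A$, $\vfi_-\colon A\to A$, $\psi_+\colon I\to B$ and
$\psi_-\colon B\to B$.

Let $a<s<t<b$ and let $\theta\colon M\to I$ be the piecewise affine path of
constant speed that goes up from $\theta(a)=b$ to $\theta(s)=1$, then down to
$\theta(t)=0$, then up to $\theta(b)=a$. Its speed is at most $\alpha\beta$ by
\eqref{eq:ab2}. On $M$ we set
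$$
f=\begin{cases}\psi_-\circ\theta&\text{on }[a,s],\\
\psi_+\circ\theta&\text{on }[s,b],\end{cases}
\qquad
g=\begin{cases}\vfi_+\circ\theta&\text{on }[a,t],\\
\vfi_-\circ\theta&\text{on }[t,b].\end{cases}
$$
Then $f$ is $\alpha$-Lipschitz on $A\cup M$, and $g$ is $\beta$-Lipschitz on
$M\cup B$. Moreover $f(M)\subset B$, $g(M)\subset A$, $g(a)=\vfi_+(b)$, and
$g\circ f=\theta=f\circ g$ on $M$.

These data keep the same form if we conjugate by $x\mapsto1-x$ and exchange
$(f,\alpha)$ with $(g,\beta)$. We now define $g$ on $A$, using only $f|_A$ and
$g|_{M\cup B}$. The map $f$ is defined on $B$ by the symmetric procedure.

\medskip\noindent\emph{The map $g$ on $A$.} Let $q=\frac{a}{\alpha-1}<a$ be the
fixed point of $\vfi_+$, and put
$$
z=\vfi_+(m),\quad y_\pm=\vfi_\pm(z),\quad c_1=\vfi_-(y_+),\quad
c_2=\vfi_+(y_-),\quad c_3=\vfi_+(b).
$$
As $\vfi_+$ is an increasing contraction and $\vfi_-$ is decreasing, one has
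$$
0<y_-<c_1<a/\alpha<c_2<q<y_+<c_3<z<a .
$$
Let $\CG$ be the set of continuous maps $v\colon I\to I$ such that
$$
v=g\text{ on }M\cup B,\quad v(A)\subset A,\quad v(y_-)=v(y_+)=0,\quad v(z)=a .
$$
It is complete for the uniform distance and contains Lipschitz maps. For
$v\in\CG$, define $\Phi v=g$ on $M\cup B$ and
$$
\Phi v=\begin{cases}
\vfi_-\circ v\circ f&\text{on }[0,c_1]\cup[c_2,c_3],\\
\vfi_+\circ v\circ f&\text{on }[c_1,c_2]\cup[c_3,a].
\end{cases}
$$
The first line makes sense because $f([0,c_3])\subset A\cup M$ and
$v(A\cup M)\subset A$. The two lines agree at $c_1,c_2,c_3$: the map $f$ sends
these points to $y_+,y_-,b$, where $v$ vanishes, and $\vfi_-(0)=\vfi_+(0)$.
Furthermore
$$
\Phi v(a)=\vfi_+(v(1))=\vfi_+(b),\quad \Phi v(z)=\vfi_+(v(m))=a,\quad
\Phi v(y_\pm)=\vfi_-(v(z))=0 .
$$
So $\Phi$ maps $\CG$ into $\CG$, and it is a contraction of ratio $1/\alpha$. We
take for $g$ its fixed point. By construction $g(A)\subset A$ and
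$f\circ g=g\circ f$ on $A$. Symmetrically $f(B)\subset B$ and the maps commute on
$B$. Hence they commute on $I$.

\medskip\noindent\emph{Lipschitz constants.} Let $A_0=I$,
$A_{n+1}=A\cap f^{-1}(A_n)$ and $C=\bigcap_{n\geq0}A_n$. These are compact
$g$-invariant sets, and $C$ has Lebesgue measure zero since $\alpha>2$. The
operator $\Phi$ does not increase Lipschitz constants, so $g$ is Lipschitz. If
$x\in A\setminus C$, let $n$ be the first integer with $f^n(x)\notin A$. Except for
countably many $x$, the equation $g=\Phi g$ gives
$|g'(x)|=|g'(f^n(x))|\leq\beta$. Thus $g$ is $\beta$-Lipschitz. Symmetrically, $f$
is $\alpha$-Lipschitz.

\medskip\noindent\emph{Fixed points.} The points of $C$ are coded bijectively by
their itineraries under $f$ with respect to $C_-=C\cap[0,a/\alpha]$ and
$C_+=C\cap[a/\alpha,a]$; note that $a/\alpha\notin C$. The points of $(q,a]$
eventually leave $A$, so $C\subset[w,q]$, where $w=\vfi_-(q)$. Since $c_1<w$ and
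$c_2<\vfi_+(w)$, we get
$$
C_-\subset[c_1,c_2]\quad\text{and}\quad C_+\subset[c_2,c_3].
$$
By the definition of $\Phi$, it follows that $g(C_-)\subset C_+$ and
$g(C_+)\subset C_-$. As $g$ commutes with $f$, it changes every symbol of the
itinerary. So $g|_C$ is an involution without fixed point. All the fixed points of
$f$ in $A$ belong to $C$, hence there is no common fixed point in $A$, nor in $B$
by symmetry. There is none in $M$ either, because $f(M)\subset B$ and
$g(M)\subset A$.

\medskip\noindent\emph{Entropy.} Let $C'$ be the set of points whose orbit under
$g$ stays in $B$. The map $g|_{C'}$ is conjugate to the full shift on two symbols,
so $h_{top}(g)\geq\log2$. Let $\mu$ be an ergodic invariant probability measure of
$g$. Each $A_n$ has measure $0$ or $1$. If $\mu(C)=1$, then $\mu$ has zero entropy
because $g|_C$ is an involution.

Otherwise there is $n\geq0$ with $\mu(A_n)=1$ and $\mu(A_{n+1})=0$. The image $\nu$
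of $\mu$ under $f^n$ is $g$-invariant and $\nu(A)=0$. Since $g(M)\subset A$, one has
$\nu(M)=0$ too, whence $\nu(C')=1$. So $\mu$ is carried by the compact
$g$-invariant set $K_n=A_n\cap f^{-n}(C')$. The map $f^n\colon K_n\to C'$ commutes
with $g$ and is at most $2^n$-to-one. A factor map with finite fibres preserves
topological entropy \cite[Theorem~17]{Bow}, thus $h_{top}(g|_{K_n})\leq\log2$. The
variational principle gives $h_{top}(g)=\log2$. Symmetrically,
$h_{top}(f)=\log2$.
\end{example}

For every $\alpha>2$, condition \eqref{eq:ab} holds as soon as $\beta$ is large
enough. Together with Corollary~\ref{cor:bounds}, the example therefore gives the
exact thresholds. Consider the statement ``$f$ has a common fixed point with every
interval map that commutes with it''. It holds for all $\alpha$-Lipschitz maps $f$
if and only if $\alpha\leq2$. It holds for all maps of entropy at most $h$ if and
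only if $h<\log2$. It holds for all maps of a given Sharkovski\u{\i} type if and
only if this type is not $3$. The example also shows that one cannot allow two
maps with a horseshoe in the family of Theorem~\ref{theo:structure} and still
expect a common fixed point.

For $\alpha=\beta$, condition \eqref{eq:ab} reads
$\alpha^3-3\alpha^2-\alpha-1\geq0$, that is, $\alpha\geq3.38\ldots$ By
Theorem~\ref{theo:DeMarr}, the infimum of the numbers $\alpha$ for which two
commuting $\alpha$-Lipschitz maps may fail to have a common fixed point lies
between $1+\sqrt2$ and $3.39$. We do not know its value.

\end{document}
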